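\documentclass{article}
\usepackage{amsmath,amssymb}
\def\no{\noindent}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\sm{\sigma^{\min}}
\def\Tr{{\rm Tr}}
\def\tu{\tilde u}

\title{On the minimal conductivity of graphene with random unidirectional ripples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\no
Abstract:

\no
The Kubo conductivity of graphene is calculated at low energies for a random vector potential
that varies along one direction. The disorder is treated exactly. The dependence on frequency,
temperature, chemical potential and scattering rate is given by an explicit function, which is
independent of the strength and the distribution of short-range correlated disorder.
If the frequency is sent to zero before the scattering rate, the minimal conductivity is $4/\pi$
(in units of $e^2/h$). In the reverse order it is $\pi/3+2\zeta(3)/\pi\approx1.81$ across the ripples
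and zero along them. This differs from the clean value $\pi/2$, however weak the disorder is.
With long-range correlations every value between $0$ and $\pi$ can be approached.

\vskip1cm

{\it Introduction}.
At the Dirac point the Kubo formula does not give a single number. Ziegler \cite{ziegler07} showed
how the values (per spin and valley)
\beq
\sm_1={1\over\pi}{e^2\over h},\qquad
\sm_2={\pi\over8}{e^2\over h},\qquad
\sm_3={\pi\over4}{e^2\over h}
\label{known}
\eeq
arise from different limits of the frequency $\omega$ and the scattering rate $\eta$, and gave an
approximate formula for the conductivity as a function of $\omega/T$ and $\eta/T$.
In that calculation the Hamiltonian is clean, and disorder, attributed mainly to ripples, is
represented by the constant $\eta$. The clean problem is now well understood
\cite{gusynin06,ryu07}. The value $\sm_2$ has been proved for weakly interacting electrons on the
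honeycomb lattice \cite{giuliani12} and extended to general conical band crossings \cite{marcelli25}.

Less is known when the ripples are kept in the Hamiltonian as a random vector potential. The DC value
$\sm_1$ is then protected by chiral symmetry \cite{ludwig94,ostrovsky06,schuessler09}.
This protection holds only at zero energy and zero frequency. For $\omega\ne0$ the available analytic
results rest on self-consistent, perturbative or renormalization-group calculations
\cite{ostrovsky06,sinner11}, or concern non-random deformations \cite{chaves13}.
To our knowledge, the function studied in Ref. \cite{ziegler07} has not been obtained exactly for a
random vector potential of fixed strength.

Here this is done for ripples that run in one direction. It will be shown that the low-energy
conductivity depends on the disorder through a single number $p$, which has a geometric meaning.
For short-range correlated disorder
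\beq
p={1\over3}+{2\zeta(3)\over\pi^2}=0.5769\ldots,
\label{pvalue}
\eeq
and $\sm_2$ is replaced by $p\,\sm_3$ across the ripples. The complete function is given in
Eqs. (\ref{main}) and (\ref{Iformula}).

At fixed transverse momentum the model is the supersymmetric Dirac chain, for which the use of Riccati
variables is standard \cite{bouchaud90}. Its AC conductivity was obtained by the strong-disorder
renormalization group \cite{fisher94,motrunich01}, and that picture has guided the present work.
It is not used as an approximation, though. The key step below is to carry out the integral over the
transverse momentum for each realization of the disorder. This leads to the taut string of a Brownian
motion, an object studied in Refs. \cite{lifshits14,schertzer15,lifshits24}.


{\it Frequency-dependent conductivity}.
With $\hbar=v_F=k_B=1$, and after a constant rotation of the spinor, the Hamiltonian of one valley is
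\beq
H=i\sigma_2\partial_x+\sigma_1\left[-i\partial_y+A(x)\right].
\label{ham}
\eeq
An $x$ component of the vector potential would be a pure gauge, and so is the mean value of $A$.
The velocity operators are $j_x=-\sigma_2$ and $j_y=\sigma_1$. Two assumptions are made on
$\varphi(x)=\int_0^xA$:

\vskip0.2cm
\no
(i) $\varphi$ is continuous, has stationary increments, and $\max_{0\le x\le1}|\varphi(x)|$ has
finite exponential moments of all orders.

\no
(ii) For some $g>0$ the process $\varphi(Ls)/\sqrt{gL}$ converges in law for $L\to\infty$, in the
topology of locally uniform convergence, to a standard two-sided Brownian motion.
\vskip0.2cm

\no
Both hold for white noise, $\langle A(x)A(x')\rangle=g\delta(x-x')$. They also hold for every bounded
stationary $A$ with zero mean, a finite range of dependence and
$g=\int\langle A(0)A(x)\rangle dx>0$. The strength $g$ is arbitrary.

As in Ref. \cite{ziegler07}, the real part of the conductivity in the direction $\nu=x,y$ is
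\beq
\sigma_{\nu\nu}={e^2\over h}\int\Phi_\nu(\epsilon,\epsilon+\omega)\,
{f(\epsilon)-f(\epsilon+\omega)\over\omega}\,d\epsilon
\label{kubo}
\eeq
with
\[
\Phi_\nu(\epsilon_1,\epsilon_2)=2\pi^2\,\Tr\left[j_\nu\delta_\eta(H-\epsilon_1)
j_\nu\delta_\eta(H-\epsilon_2)\right],\qquad
\delta_\eta(E)={1\over\pi}{\eta\over E^2+\eta^2}.
\]
Here $f$ is the Fermi function at temperature $T=1/\beta$ and chemical potential $\mu$, and $\Tr$ is
the disorder-averaged trace per unit area. Since $H$ contains the disorder, $\eta$ describes only an
additional broadening, caused for instance by a reservoir.

The chiral symmetry $\sigma_3H\sigma_3=-H$ and the relation $\sigma_3\sigma_1=i\sigma_2$ imply
\beq
\Phi_x(\epsilon_1,\epsilon_2)=\Phi_y(\epsilon_1,-\epsilon_2).
\label{dual}
\eeq
Therefore it suffices to study the positive current--current measure $M$, defined by
\beq
\Tr\left[\sigma_1F(H)\sigma_1\tilde F(H)\right]=\int F(E)\tilde F(E')\,dM(E,E')
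\label{measure}
\eeq
(cf. Ref. \cite{klein07}). For $\eta=0$ the conductivity is itself a measure in $\omega>0$,
\beq
\sigma_{yy}=2\pi^2{e^2\over h}\int\delta(\omega+E-E')\,{f(E)-f(E')\over\omega}\,dM(E,E'),
\label{eta0}
\eeq
and $\sigma_{xx}$ is obtained by reflecting $M$ in $E'$.


{\it Dirac fermions}.
Replacing $-i\partial_y$ by $k$ and writing $\varphi_k(x)=\varphi(x)+kx$, we get the self-adjoint operator
\[
H_k=\begin{pmatrix}0&D\\ D^\dagger&0\end{pmatrix},\qquad
D=e^{-\varphi_k}\partial_xe^{\varphi_k},
\]
which is well defined also for white noise. For $u>0$ the equation $H_k\psi=iu\psi$ is solved by
\[
\psi^{L,R}=r^{L,R}\left(e^{z^{L,R}/2},\ \pm i\,e^{-z^{L,R}/2}\right)^T
\]
(the upper sign refers to $L$), provided that
\beq
\partial_x(z^{L,R}-2\varphi_k)=\mp2u\sinh z^{L,R},\qquad
\partial_x\log r^{L,R}=\pm u\cosh z^{L,R}.
\label{riccati}
\eeq
The two cases are exchanged by the reflection $x\to-x$, so that it is enough to discuss $z^L$.

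The function $\log\coth(ux)$ solves $\partial_xz=-2u\sinh z$ with $z(0)=\infty$. By comparison with it,
the difference of any two solutions for $z^L$ is at most $2\log\coth(u\ell)$ after a distance $\ell$.
Hence there is exactly one solution on the whole line, and it is the limit of solutions started at
$x\to-\infty$. The same comparison gives
\beq
|z^L(x)|\le\log\coth u+2\max_{x-1\le x'\le x}|\varphi_k(x')-\varphi_k(x)|.
\label{apriori}
\eeq
With $2k$ kept as a constant term in the equation, it also shows that $z^L(0)\to\pm\infty$ for
$k\to\pm\infty$. Differentiation of Eq. (\ref{riccati}) yields
\beq
\partial_kz^L(x)=2Y^L(x),\qquad
Y^L(x)=\int_{-\infty}^x\exp\left(-2u\int_{x'}^x\cosh z^L\right)dx',
\label{Y}
\eeq
and $\partial_kz^R=-2Y^R$ with the reflected integral $Y^R$. Thus
\beq
w=z^L(0)-z^R(0),\qquad \partial_kw=2\left[Y^L(0)+Y^R(0)\right],
\label{w}
\eeq
increases with $k$ from $-\infty$ to $\infty$.

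Since $|\psi^{L,R}|^2=\pm\partial_x(r^{L,R})^2/u$, the solutions $\psi^L$ and $\psi^R$ are square
integrable at $-\infty$ and at $+\infty$, respectively. The kernel of $G(u)=(H_k-iu)^{-1}$ is therefore
\beq
G(x,x';u)={i\,\psi^L(x)\psi^R(x')^T\over2r^L(0)r^R(0)\cosh(w/2)}\qquad(x<x'),
\label{green}
\eeq
with $G(x',x;u)=G(x,x';u)^T$. The kernel of $G(-u)$ is the complex conjugate. By (i) and
Eq. (\ref{apriori}) the average of ${\rm tr}\,G(0,0;u)$ is finite. Consequently $GG^\dagger$ has a
finite trace per unit length, and at fixed $k$ Eq. (\ref{measure}) applies to resolvents.

The quantity to be calculated is
\[
\Pi(u,\tu)=\int{dk\over2\pi}\int
\left\langle{\rm tr}\left[\sigma_1G(0,x;u)\sigma_1G(x,0;\tu)\right]\right\rangle dx .
\]
It is symmetric, and $\Pi(-u,-\tu)=\Pi(u,\tu)^*$. So we may take $\tu=e^\rho u$ with $u>0$, $\rho\ge0$,
and consider $\Pi(u,\pm\tu)$. Quantities that belong to $\tu$ carry a tilde. With
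\[
d^{L,R}=z^{L,R}-\tilde z^{L,R},\qquad c_+(d)=\cosh(d/2),\qquad c_-(d)=\sinh(d/2),
\]
insertion of Eq. (\ref{green}) gives $\Pi(u,\pm\tu)=\mp\langle S_\pm\rangle$, where
\beq
S_\pm=\int{dk\over2\pi}\,{J_\pm\over\cosh(w/2)\cosh(\tilde w/2)},
\label{S}
\eeq
\beq
J_\pm=\int c_\pm\big(d^L(x_-)\big)\,c_\pm\big(d^R(x_+)\big)
\exp\left(-\left|\int_0^x(u\cosh z+\tu\cosh\tilde z)\right|\right)dx .
\label{J}
\eeq
Here $x_-=\min(x,0)$, $x_+=\max(x,0)$, and $z$ stands for $z^L$ on the negative and for $z^R$ on the
positive axis.

The random potential cancels from the equation for $d^L$,
\beq
\partial_xd=ue^{z}\left(e^{\rho-d}-1\right)-ue^{-z}\left(e^{\rho+d}-1\right).
\label{d}
\eeq
The interval $[-\rho,\rho]$ is invariant under this flow. Starting $z$ and $\tilde z$ from the same
value at $x\to-\infty$, we find $|d^{L,R}|\le\rho$. This implies
$u\cosh z\le\tu\cosh\tilde z\le e^{2\rho}u\cosh z$, and then
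\beq
|J_\pm|\le{1\over2}\cosh^2(\rho/2)\,\partial_kw,\qquad|\tilde w-w|\le2\rho .
\label{dom}
\eeq
If $w$ is used as the integration variable, $S_\pm$ is seen to be bounded by a constant that depends
only on $\rho$. The contribution of large $|w|$ is exponentially small, uniformly in $u$ and in the disorder.

For $\rho=0$ we have $J_-=0$ and $J_+=\partial_kw/2$. Thus $S_-=0$ and $S_+=1/\pi$ for every
realization, and
\beq
\Phi_\nu(0,0)=\Pi(\eta,-\eta)-\Pi(\eta,\eta)={1\over\pi}\qquad\hbox{for all }\eta>0 .
\label{anomaly}
\eeq
This is the known protection of $\sm_1$ \cite{ludwig94,ostrovsky06}. It will serve as a normalization.


{\it Low-energy limit}.
Let $\lambda\to0$ be the energy scale and $\Gamma=\log(1/\lambda)$. Suppose that there is a length
$L\to\infty$ with $\log L=o(\Gamma)$ such that
\beq
\varphi(Ls)/\Gamma\to X(s)\qquad\hbox{in law}
\label{scal}
\eeq
for a continuous process $X$, possibly only along a sequence of $\lambda$. Under assumption (ii) this
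holds with $L=\Gamma^2/g$ and Brownian $X$.

We say that $X$ has a {\it chord} if there are numbers $\kappa_*$, $c$, points $a_0<a<0<b<b_0$ and
signs $\alpha_L,\alpha_R=\pm1$ such that $\chi(s)=X(s)+\kappa_*s+c$ satisfies
\beq
\begin{aligned}
&|\chi|<1/2\ \hbox{ on }(a,b),\qquad\chi(a)=\alpha_L/2,\qquad\chi(b)=\alpha_R/2,\\
&\alpha_L\chi<1/2\ \hbox{ on }[a_0,a),\qquad\alpha_L\chi(a_0)<-1/2,\\
&\alpha_R\chi<1/2\ \hbox{ on }(b,b_0],\qquad\alpha_R\chi(b_0)<-1/2 .
\end{aligned}
\label{chord}
\eeq
The line $-\kappa_*s-c$, $a\le s\le b$, can be pictured as a straight piece of a string that is pulled
taut inside a tube of unit width around $X$. Its ends lie either on the same wall of the tube or on
opposite walls. For the moment it is assumed that a chord exists with probability one, and we define
\beq
p={\rm Prob}(\alpha_L\ne\alpha_R).
\label{pdef}
\eeq

Now $S_\pm$ is evaluated for $u$ proportional to $\lambda$ and fixed $\rho$. By the Skorokhod
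representation theorem the convergence in Eq. (\ref{scal}) may be taken to be almost sure. Since
$S_\pm$ is bounded, it suffices to find its limit for one realization. We put $k=\kappa\Gamma/L$ and
first let $\kappa\to\kappa_*$ in an arbitrary way as $\lambda\to0$. Then
$\chi_\lambda(s)=\varphi_k(Ls)/\Gamma+c$ converges to $\chi$ locally uniformly, and
Eq. (\ref{apriori}) gives
\beq
|z^L(Ls)|\le\Gamma+o(\Gamma)\qquad(a_0\le s\le b_0).
\label{wall}
\eeq
Let $\alpha_L=1$; the other case follows by changing the signs of $\varphi_k$, $z$ and $d$. The function
$\xi(s)=z^L(Ls)-2\Gamma\chi_\lambda(s)$ obeys $\partial_s\xi=Lu(e^{-z}-e^z)$. With
$Lu=e^{-\Gamma+o(\Gamma)}$ this leads to
\beq
\partial_se^{\xi}\le e^{-\Gamma(1+2\chi)+o(\Gamma)},\qquad
\partial_se^{-\xi}\le e^{-\Gamma(1-2\chi)+o(\Gamma)} .
\label{xi}
\eeq
Eqs. (\ref{chord}) and (\ref{wall}) provide the initial conditions: $\xi(a_0)$ exceeds a positive multiple
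of $\Gamma$, and $\xi(a)\le o(\Gamma)$. The second inequality in (\ref{xi}) is integrated from $a_0$,
using $\chi\le1/2$ on $[a_0,b]$. The first one is integrated from $a$, using $\chi\ge-1/2$ on $[a,b]$.
The result is
\beq
\xi\ge-o(\Gamma)\ \hbox{ on }[a_0,b],\qquad\xi=o(\Gamma)\ \hbox{ on }[a,b].
\label{xi2}
\eeq
Moreover, $\xi(s_1)\ge\gamma\Gamma$ with some $\gamma>0$ for each fixed $s_1\in(a_0,a)$, because $\chi$
stays strictly below $1/2$ on $[a_0,s_1]$.

Next we choose $s_1<a<s_2<0$ so close to $a$ that $\chi>0$ on $[s_1,s_2]$. Then
\beq
\begin{gathered}
\int_{Ls_1}^{Ls_2}ue^{z}dx\ge\xi(s_1)-\xi(s_2)\ge\gamma\Gamma/2,\\
\int_{Ls_1}^{Ls_2}ue^{-z}dx\to0,\qquad
\int_{Ls_2}^0u\cosh z\,dx\to0 .
\end{gathered}
\label{rates}
\eeq
The second relation follows from $z\ge-o(\Gamma)$ on $[Ls_1,Ls_2]$, and the third one from
Eq. (\ref{xi2}) and $|\chi|<1/2$ on $[s_2,0]$. According to Eq. (\ref{d}),
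\[
\partial_x(\rho-d)\le-ue^z(\rho-d)+ue^{-z}e^{2\rho}.
\]
Thus the first two relations in (\ref{rates}) drive $d^L(Ls_2)$ to $\rho$, and the third one keeps $d^L$
at this value up to $x=0$. In other words, $d^L$ remembers the wall that was touched last. Together
with the reflected argument for $z^R$ we obtain
\beq
d^L(0)\to\alpha_L\rho,\qquad d^R(0)\to\alpha_R\rho,\qquad w=o(\Gamma).
\label{memory}
\eeq
Since $s_1$ and $s_2$ can be arbitrarily close to $a$, the bounded integrand of Eq. (\ref{J}) at $x=Ls$
tends to $C_\pm=c_\pm(\alpha_L\rho)c_\pm(\alpha_R\rho)$ for $a<s<b$, and to zero for $s$ outside $[a,b]$.
Therefore
\beq
J_\pm=L(b-a)\left[C_\pm+o(1)\right]+R_\pm,\qquad
{1\over2}\partial_kw=L(b-a)\left[1+o(1)\right]+R ,
\label{Jlim}
\eeq
where $R_\pm$ and $R\ge0$ are the contributions of $x\notin[La_0,Lb_0]$.

The approach of $\kappa$ to $\kappa_*$ was arbitrary. Hence these estimates are uniform in any window
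$|\kappa-\kappa_*|\le\delta$ with $\delta\to0$. By Eq. (\ref{rates}) the remainders are bounded by a
constant times
\[
e^{-\gamma'\Gamma}\left[Y^L(La_0)+Y^R(Lb_0)\right]
\]
with a fixed $\gamma'>0$. The integral of the bracket over $k$ in the window is $O(\Gamma)$, by
Eqs. (\ref{Y}) and (\ref{wall}). The remainders thus disappear after the $k$ integration.

Finally, Eq. (\ref{Jlim}) gives $\partial_\kappa w\ge\Gamma(b-a)$ in the window, while $w=o(\Gamma)$ at its
center. If $\delta$ tends to zero slowly enough, $w$ tends to $\pm\infty$ at the two ends, and by
Eq. (\ref{dom}) nothing is contributed from outside. (This also shows that the chord is unique: the zero
of $w$ determines $\kappa_*$, and $z^L(0)/2\Gamma$ determines $c$.) Inside the window $J_\pm dk$ can be
replaced by $C_\pm dw/2$, which gives
\[
S_\pm\to{C_\pm\over4\pi}\int{dw\over\cosh{w\over2}\,\cosh{w-(\alpha_L-\alpha_R)\rho\over2}}
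={C_\pm\over\pi}
\begin{cases}1&\hbox{for }\alpha_L=\alpha_R\\ \rho/\sinh\rho&\hbox{for }\alpha_L\ne\alpha_R .\end{cases}
\]
The length $b-a$ and the slope $\kappa_*$ have dropped out. After averaging,
\[
\langle S_\pm\rangle\to{c_\pm(\rho)^2\over\pi}\left(1-p\pm{p\,\rho\over\sinh\rho}\right).
\]
For nonzero $u,\tu$ of either sign this can be written as a single formula,
\beq
2\pi\,\Pi(\lambda u,\lambda\tu)\to-(1-p){(u+\tu)^2\over2u\tu}
-p\,{\tu+u\over\tu-u}\log\left|{\tu\over u}\right| ,
\label{Pilim}
\eeq
understood by continuity at $\tu=u$.


{\it Brownian disorder}.
It remains to show that a Brownian motion $X$ has a chord, and to calculate $p$. The path
$X_\kappa(s)=X(s)+\kappa s$ is followed from $s=0$ to the right until its range reaches $1$. Let
$m^R(\kappa)$ be its maximum up to this point, and let $m^L(\kappa)$ be the same quantity to the left.
The right half of the path leaves the strip $[m-1,m]$ through the top if $0<m<m^R$, and through the
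bottom if $m^R<m<1$, in both cases without touching the other side before. This characterization shows
that $m^R$ is continuous and nondecreasing in $\kappa$, with the limits $0$ and $1$. Likewise, $m^L$
decreases from $1$ to $0$. So
\[
v(\kappa)=m^R(\kappa)-m^L(\kappa)
\]
has a zero $\kappa_*$. The common value $m$ lies in $(0,1)$, since a Brownian path immediately crosses
every line through its starting point.

With $c=1/2-m$, the function $\chi$ has on the right a local extremum on one wall, at its first contact
$b$, and then reaches the other wall. The same holds on the left, with the first contact $a$. All
conditions in (\ref{chord}) are satisfied unless $\chi$ has a third local extremum on a wall.
That event has probability zero. Indeed, three such extrema would be maxima or minima $e_j(\kappa)$ of
$X_\kappa$ on disjoint closed intervals $I_1<I_2<I_3$ with rational end points, and their differences
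would lie in $\{0,\pm1\}$. As $e_2-e_1$ increases strictly with $\kappa$, this leaves at most three
values of $\kappa$. They are independent of the Gaussian increment of $X$ between $I_2$ and $I_3$,
which enters $e_3-e_2$ additively. The condition on $e_3-e_2$ therefore fails almost surely.

The first contacts $a,b$ and their signs $\alpha_{L,R}$ can be defined for any $\kappa$, using the
strips $[m^L-1,m^L]$ and $[m^R-1,m^R]$. For fixed $\kappa$, almost surely no two local extrema differ in
height by $0$ or $1$, so that the last two lines of (\ref{chord}) hold for the respective strips.
Near such a $\kappa$, and also near $\kappa_*$, the signs are constant, and $m^R$ equals
$\max_{[0,b_0]}X_\kappa$ or $1+\min_{[0,b_0]}X_\kappa$; similarly for $m^L$. Hence $v'=b-a$ for almost
all $\kappa$, and near $\kappa_*$ the function $v$ is Lipschitz and strictly increasing. Because $v$ is
monotonic, the random variable
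\beq
{1\over2\delta}\int_{|v(\kappa)|<\delta}(b-a)\,{\bf1}(\alpha_L\ne\alpha_R)\,d\kappa
\label{rice}
\eeq
is at most $1$. For $\delta\to0$ it tends to the indicator of $\alpha_L\ne\alpha_R$ at $\kappa_*$,
whose average is $p$.

The average of (\ref{rice}) involves only Brownian motion with a fixed drift. The required laws are of the
type known from Refs. \cite{fisher94,neveu89,faggionato07} and follow from the strong Markov property.
Let $\Delta=\sqrt{\kappa^2+2t}$ and $n=\kappa/\sinh\kappa$. The time at which $X_\kappa$ reaches $m$
before $m-1$ has the Laplace transform $e^{\kappa m}\sinh[\Delta(1-m)]/\sinh\Delta$. The probability to
fall afterwards by $1$ before rising by $dm$ is $ne^{-\kappa}dm$. This and the mirror argument give
\[
\left\langle e^{-tb};\ \alpha_R=+1,\ m^R\in dm\right\rangle
=n\,e^{\kappa(m-1)}{\sinh[\Delta(1-m)]\over\sinh\Delta}\,dm ,
\]
\[
\left\langle e^{-tb};\ \alpha_R=-1,\ m^R\in dm\right\rangle
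=n\,e^{\kappa m}{\sinh(\Delta m)\over\sinh\Delta}\,dm .
\]
The left half of the path is independent of the right half and has the same laws with
$\kappa\to-\kappa$ and $b\to-a$. Multiplying the densities at $m^L=m^R=m$ and integrating over $0<m<1$,
we get
\[
n^2\cosh\kappa\left({\cosh\Delta\over\sinh^2\Delta}-{1\over\Delta\sinh\Delta}\right)
\qquad\hbox{and}\qquad
n^2\left({\coth\Delta\over\Delta}-{1\over\sinh^2\Delta}\right)
\]
for opposite and for equal signs, respectively. The factor $b-a$ is produced by
$-\partial_t=-\Delta^{-1}\partial_\Delta$ at $t=0$. This results in the densities $P_{\ne}$ and $P_=$, with
\beq
P_=={1\over\sinh^4\kappa}+{\cosh\kappa\over\kappa\sinh^3\kappa}-{2\kappa\cosh\kappa\over\sinh^5\kappa},
\qquad
P_=+P_{\ne}={\kappa\coth\kappa-1\over\sinh^2\kappa}.
\label{P}
\eeq
Fatou's lemma, applied to (\ref{rice}) and to its analogue for equal signs, gives
$p\ge\int P_{\ne}d\kappa$ and $1-p\ge\int P_=d\kappa$. The sum $P_=+P_{\ne}$ is the derivative of
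$(\coth\kappa-\kappa/\sinh^2\kappa)/2$ and has the integral $1$. Therefore both inequalities are
equalities. (The sum is the distribution of the slope of the string. Its second moment $\pi^2/6$ agrees
with the energy constant found in Ref. \cite{lifshits24}.)

Since $P_=$ is regular at $\kappa=0$, the contour can be shifted slightly into the upper half plane, and
the terms can be integrated separately. Partial integration and the residues at $\kappa=i\pi,2i\pi,\ldots$ give
\[
1-p={1\over2}\int{d\kappa\over\sinh^4\kappa}-{1\over2}\int{d\kappa\over\kappa^2\sinh^2\kappa}
={2\over3}-{2\zeta(3)\over\pi^2},
\]
which is Eq. (\ref{pvalue}).


{\it Scaling function}.
To return to real energies, let $N_\lambda$ be the image of the measure
\[
{2\pi\lambda^2\,dM(E,E')\over(E^2+\lambda^2)(E'^2+\lambda^2)}
\]
under the rescaling $(E,E')\to(E/\lambda,E'/\lambda)$. By Eq. (\ref{anomaly}) it is a probability measure.
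We regard it as a measure on the compact space $(\mathbb R\cup\{\infty\})^2$. The functions
\[
q_u(E)=(1+E^2)\left({1\over E-iu}-{1\over E-i}\right)=i(u-1){E+i\over E-iu}\qquad(u\ne0)
\]
are continuous on $\mathbb R\cup\{\infty\}$. Their span contains the constants and $1/(E-iu)$ for
$u\ne0,\pm1$. It is dense, because a measure on $\mathbb R$ is determined by its Cauchy transform.
From Eq. (\ref{measure}),
\[
\int q_u(E)q_{\tu}(E')\,dN_\lambda
=2\pi\left[\Pi(\lambda u,\lambda\tu)-\Pi(\lambda u,\lambda)-\Pi(\lambda,\lambda\tu)+\Pi(\lambda,\lambda)\right],
\]
and the limit of the right-hand side is known from Eq. (\ref{Pilim}). Terms that depend only on $u$ or
only on $\tu$ cancel in this combination. The part proportional to $1-p$ is identified with the help of
$q_u(\infty)q_{\tu}(0)=-(u-1)(1/\tu-1)$. For the part proportional to $p$ we use
\[
\int_{-K}^K{|E|\,dE\over(E-iu)(E-i\tu)}
=\log{K^2\over|u\tu|}-{\tu+u\over\tu-u}\log\left|{\tu\over u}\right|+o(1)\qquad(K\to\infty).
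\]
It follows that $N_\lambda$ converges weakly to
\beq
dN=p\,{|E|\over(1+E^2)^2}\,\delta(E-E')\,dE\,dE'
+{1-p\over2}\left[\delta_{(0,\infty)}+\delta_{(\infty,0)}\right].
\label{Nlim}
\eeq

Now $\omega\ge0$, $\eta>0$, $T\ge0$ and $\mu$ are all multiplied by $\lambda$. In rescaled variables
\[
\Phi_y(\epsilon_1,\epsilon_2)=\pi\int(1+E^2)\delta_\eta(E-\epsilon_1)\,
(1+E'^2)\delta_\eta(E'-\epsilon_2)\,dN_\lambda .
\]
The integrand is continuous on the compact space, with $(1+E^2)\delta_\eta(E-\epsilon)\to\eta/\pi$ at
infinity. It grows only polynomially with $\epsilon_{1,2}$, whereas the thermal factor in
Eq. (\ref{kubo}) decays at least exponentially. Thus the limit can be taken under the integrals, and
together with Eq. (\ref{dual}) we arrive at
\beq
\begin{aligned}
\left.\begin{matrix}\sigma_{xx}\\ \sigma_{yy}\end{matrix}\right\}\to{e^2\over h}
\int\Big\{&p\,I\big(\epsilon,\mp(\epsilon+\omega)\big)\\
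&+(1-p){\eta\over2}\big[\delta_\eta(\epsilon)+\delta_\eta(\epsilon+\omega)\big]\Big\}
{f(\epsilon)-f(\epsilon+\omega)\over\omega}\,d\epsilon ,
\end{aligned}
\label{main}
\eeq
where $I(\epsilon_1,\epsilon_2)=\pi\int|E|\delta_\eta(E-\epsilon_1)\delta_\eta(E-\epsilon_2)dE$.
Partial fractions give, with $\vartheta_j=\arctan(\epsilon_j/\eta)$,
\beq
\begin{aligned}
I(\epsilon_1,\epsilon_2)=\delta_{2\eta}(\epsilon_1-\epsilon_2)\Bigg[&
\epsilon_1\vartheta_1+\epsilon_2\vartheta_2+2\eta^2{\vartheta_1-\vartheta_2\over\epsilon_1-\epsilon_2}\\
&+{\eta\over2}\,{\epsilon_1+\epsilon_2\over\epsilon_1-\epsilon_2}
\log{\epsilon_1^2+\eta^2\over\epsilon_2^2+\eta^2}\Bigg].
\end{aligned}
\label{Iformula}
\eeq
Eq. (\ref{main}) is the central result. It is the exact limit of the Kubo formula when $\omega$, $\eta$,
$T$ and $\mu$ tend to zero with fixed ratios, at fixed disorder. Under the assumptions (i) and (ii) the
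number $p$ is given by Eq. (\ref{pvalue}). More generally, Eq. (\ref{main}) holds with the $p$ of
Eq. (\ref{pdef}) whenever (i) and (\ref{scal}) are satisfied and $X$ has a chord almost surely.

For comparison, the clean system has
$\Phi_\nu=[I(\epsilon_1,\epsilon_2)+I(\epsilon_1,-\epsilon_2)]/2$ in both directions, the sum of an
intraband and an interband term. The ripples separate these two terms. Only the intraband term survives
along the ripples and only the interband term across them, each multiplied by $2p$. The remaining weight
goes into an isotropic term that has no clean counterpart. According to Eq. (\ref{Nlim}), it describes
transitions between a state far below and a state far above the scale $\lambda$ in $|E|$, which are
reached through the tail of the Lorentzian.


{\it Discussion of the results: I) zero temperature.}
Let $T=\mu=0$. If $\omega\to0$ is taken first, Eq. (\ref{anomaly}) gives
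\beq
\sigma_{xx}=\sigma_{yy}={1\over\pi}{e^2\over h}.
\label{dc}
\eeq
In the opposite order we set $\eta=0$ from the beginning. Since Eq. (\ref{eta0}) defines a measure, it is
averaged over the frequencies $\lambda\le\omega\le2\lambda$. The corresponding test function of the
rescaled energies is bounded and has compact support in $\mathbb R^2$. Its discontinuities carry no weight
in Eq. (\ref{Nlim}) or in its reflection. The average of $\sigma_{xx}$ therefore tends to
$\pi p\int_{1/2}^1E\,dE/(2E)$ in units of $e^2/h$, and
\beq
\sm_{xx}={\pi p\over4}{e^2\over h}=\left({\pi\over12}+{\zeta(3)\over2\pi}\right){e^2\over h}
\approx0.453\,{e^2\over h},\qquad\sm_{yy}=0 .
\label{ac}
\eeq
The same values follow from Eq. (\ref{main}) for $\eta/\omega\to0$. The other valley has the potential
$-A$ and the same $p$, so that spin and valley give a factor of 4. The dependence on the order of the
limits is thus not an artifact of a clean Hamiltonian. It persists with true disorder, but $\sm_2$ does not:
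$\sm_{xx}$ is larger by the factor $2p\approx1.15$ for every $g>0$. In particular, the limits $g\to0$ and
$\omega\to0$ do not commute either.

The value $\sm_3$ in Eq. (\ref{known}) corresponds to $p=1$. It can be approached, like any smaller value,
if assumption (ii) is given up. For $0<P<1$ let $U_P$ be the piecewise linear function of period 1 through
the points
\[
(0,1),\quad\big((1-P)/2,\,1/2\big),\quad(1-P,\,1),\quad(1-P/2,\,-1),\quad(1,1).
\]
For a uniformly distributed phase $\theta$, the process $X(s)=U_P(s+\theta)-U_P(\theta)$ has a chord almost
surely. If $0<\theta<1-P$, the chord is horizontal and joins the two maxima. Otherwise it joins a maximum
and the adjacent minimum. The conditions (\ref{chord}) are immediate in both cases, and $p=P$. Now we take
independent phases $\theta_j$, a sequence $P_j$ that visits every rational number in $(0,1)$ infinitely
often, and
\[
\varphi(x)=\sum_j\Gamma_j\left[U_{P_j}(x/\Gamma_j^2+\theta_j)-U_{P_j}(\theta_j)\right].
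\]
The $\Gamma_j$ are chosen to grow so fast that
\[
{1\over\Gamma_j}\sum_{i<j}\Gamma_i\to0,\qquad
\Gamma_j\sum_{i>j}{\max|U'_{P_i}|\over\Gamma_i}\to0 .
\]
Then $A$ is stationary and bounded, and it can be made arbitrarily small. On the scale $\Gamma=\Gamma_j$,
$L=\Gamma_j^2$ only the $j$-th term survives in Eq. (\ref{scal}). Along $\lambda=e^{-\Gamma_j}$ with $P_j=P$
the averaged $\sigma_{xx}$ consequently tends to $P\sm_3$. For this single random potential the AC
conductivity has no limit at zero frequency, and every number in $[0,\sm_3]$ is an accumulation point.
Its DC conductivity is nevertheless exactly $\sm_1$.


{\it II) frequency and temperature dependence.}
For $\eta=0$ the test function remains admissible at $T>0$ and $\mu\ne0$, since it decays exponentially at
large energies. In the same frequency-averaged sense, Eq. (\ref{Nlim}) gives for $\omega>0$
\beq
\sigma_{xx}\to{\pi p\over4}\,{\sinh(\beta\omega/2)\over\cosh(\beta\mu)+\cosh(\beta\omega/2)}\,{e^2\over h},
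\qquad\sigma_{yy}\to0 .
\eeq
At $\mu=0$ the thermal factor is $\tanh(\beta\omega/4)$, as in Ref. \cite{ziegler07}. The disorder changes
the prefactor but does not smear the absorption edge at $\omega=2|\mu|$ on the scale of $\mu$.

For $\omega=0$ and $\eta>0$, Eqs. (\ref{main}) and (\ref{Iformula}) reduce to
\beq
\sigma_{xx}\to{e^2\over\pi h}\int\left[p\,{\eta\over\epsilon}\arctan{\epsilon\over\eta}
+{(1-p)\eta^2\over\epsilon^2+\eta^2}\right]\big(-f'(\epsilon)\big)d\epsilon ,
\eeq
\beq
\sigma_{yy}\to{e^2\over\pi h}\int\left[p\left(1+{\epsilon\over\eta}\arctan{\epsilon\over\eta}\right)
+{(1-p)\eta^2\over\epsilon^2+\eta^2}\right]\big(-f'(\epsilon)\big)d\epsilon .
\eeq
Across the ripples $\sm_1$ is therefore a maximum of the low-energy DC conductivity, and any doping or
heating lowers it. At $\mu=0$ and $\beta\eta\to0$ the two directions behave oppositely,
\beq
\sigma_{xx}\sim{p\over4}\,\beta\eta\,\log{1\over\beta\eta}\;{e^2\over h},\qquad
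\sigma_{yy}\sim{p\log2\over\beta\eta}\,{e^2\over h}.
\eeq

These results concern noninteracting electrons without intervalley scattering, and the derivation relies on
translational invariance along the ripples. It does not determine the AC conductivity for an isotropic
random vector potential. Nor does it give a rate of convergence. As the large parameter is
$\Gamma=\log(1/\lambda)$, the approach to the limit should be expected to be slow.

In conclusion, the low-energy Kubo conductivity of graphene with random unidirectional ripples has been
obtained without any approximation in the disorder. It is a function of the ratios of $\omega$, $\eta$, $T$
and $\mu$, in which the disorder appears only through the probability that a taut string joins opposite
walls of its tube. For short-range correlations this probability is universal, and the AC minimal
conductivity across the ripples is $(\pi/3+2\zeta(3)/\pi)\,e^2/h$, including spin and valley.


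\end{document}
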